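\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\etal}{\emph{et~al.}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Degree versus Diameter in Ordered Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ordered $\theta$-graph is built by adding points one at a time and joining each new point to its closest predecessor in each of $m$ cones. Bose, Gudmundsson, and Morin showed in 2004 that any $n$ points have an ordering that gives logarithmic degree and an ordering that gives logarithmic spanner diameter. We show that, in general, no ordering gives both: there are point sets on which every ordering of maximum degree $\Delta$ has spanner diameter at least $\lfloor n/2 \rfloor/\Delta - 1$. We also construct orderings of maximum degree at most $\Delta$ and spanner diameter $O(n/\Delta + \log n)$, for any fixed $m \geq 7$ and any $\Delta \geq 2m(2+\ln n)$. The trade-off is therefore tight from logarithmic degree up to $\Delta = n/\ln n$. The same bounds hold for ordered Yao graphs. Finally, we show that incremental construction itself is not the obstacle. For every $\varepsilon > 0$, every point set has an ordering and a graph of constant degree in which every prefix induces a $(1+\varepsilon)$-spanner of spanner diameter $O(\log n)$.
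\end{abstract}

\section{Introduction}
Let $G$ be a graph on a set $S$ of $n$ points in the plane, where an edge $uv$ has Euclidean length $|uv|$. For $t \geq 1$, a path between $u$ and $w$ is a \emph{$t$-path} if its length is at most $t \cdot |uw|$, and $G$ is a \emph{$t$-spanner} if every pair of vertices has a $t$-path. The \emph{spanner diameter} of $G$ with respect to $t$, or \emph{$t$-diameter}, is the least $h$ such that every pair has a $t$-path with at most $h$ edges. It is infinite if $G$ is not a $t$-spanner.

Two of the oldest spanners are the Yao graph~\cite{Y82} and the $\theta$-graph~\cite{C87,K88}. Both split the plane around every vertex into $m$ cones of angle $\theta = 2\pi/m$ and join the vertex to a closest point in each cone. For $m \geq 7$ they are $t_m$-spanners, where
\[ t_m = \frac{1}{1 - 2 \sin(\theta/2)}; \]
for $\theta$-graphs this is due to Ruppert and Seidel~\cite{RS91}. However, their maximum degree and their spanner diameter can each be linear in $n$.

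Bose~\etal~\cite{BGM04} proposed \emph{ordered} $\theta$-graphs as a remedy. Here the points arrive in an order of our choice and each point considers only those that arrived before it. They showed that a greedily chosen ordering gives maximum degree $O(m \log n)$, and that a random ordering gives logarithmic spanner diameter with high probability. These are two different orderings, which leaves open whether a single ordering can make both parameters small. To our knowledge, neither result has been strengthened since; see van Renssen and Sakaguchi~\cite{RS25} and \'Agoston~\etal~\cite{ADSSZ25} for recent accounts of ordered $\theta$-graphs and ordered Yao graphs.

For unrestricted spanners the two goals are compatible. Arya~\etal~\cite{ADMSS95} constructed $(1+\varepsilon)$-spanners of constant degree and logarithmic spanner diameter, and Elkin and Solomon~\cite{ES15} achieved this with weight $O(\log n)$ times that of a minimum spanning tree.

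We show that for ordered $\theta$-graphs and ordered Yao graphs the answer is negative, and we determine the trade-off (see Table~\ref{tab:Summary}). For fixed $m$ and $2m(2+\ln n) \leq \Delta \leq n/\ln n$, the best spanner diameter that can be guaranteed with degree at most $\Delta$ is $\Theta(n/\Delta)$. Thus, making either parameter logarithmic can force the other one to be $\Omega(n/\log n)$. The lower bound holds for any fixed $t$, however large.

\begin{table}[ht]
  \centering
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{|l||c|c|c|}
    \hline
    & Degree & Spanner diameter & \\
    \hline\hline
    Ordered $\theta$ & $O(\log n)$ & -- & \cite{BGM04} \\ \hline
    Ordered $\theta$ & -- & $O(\log n)$ & \cite{BGM04} \\ \hline
    Ordered $\theta$, Yao & $\Delta$ & $O(n/\Delta + \log n)$ & Corollary~\ref{cor:Upper} \\ \hline
    Ordered $\theta$, Yao & $\Delta$ & $\geq \lfloor n/2\rfloor/\Delta - 1$ & Lemma~\ref{lem:Lower} \\ \hline
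    Ordered spanner & $O(1)$ & $O(\log n)$ & Theorem~\ref{theo:Prefix} \\ \hline
  \end{tabular}
  \caption{Worst-case bounds under the best ordering, for fixed $m \geq 7$ and $\varepsilon > 0$. The third row requires $\Delta \geq 2m(2+\ln n)$.}
  \label{tab:Summary}
\end{table}

Next, we ask whether this loss is caused by building the graph incrementally. In an ordered $\theta$-graph no edge is ever deleted and every prefix of the ordering induces a spanner. We show that a different connection rule keeps this property and attains constant degree and logarithmic spanner diameter at once. This extends the bounds of Arya~\etal\ to all prefixes of one ordering. The main tool is a way to build skip lists on $k$ linear orders, with common levels, such that every element has a number of neighbours that depends only on $k$.

\section{Preliminaries}
Throughout, $m \geq 7$, so $\theta < \pi/3$. We fix $m$ equally spaced rays from the origin and translate them to every vertex $u$. The regions between consecutive rays are the \emph{cones} of $u$. Given an ordering of $S$, each vertex $u$ adds, in each of its cones that contains an earlier vertex, an edge to the closest such vertex. In the \emph{ordered $\theta$-graph}, closeness is measured by the orthogonal projection onto the bisector of the cone. In the \emph{ordered Yao graph}, it is measured by Euclidean distance. We write \emph{ordered cone graph} when a statement applies to both.

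A direction is \emph{special} if it is parallel to a cone boundary or perpendicular to a bisector. We assume general position: no two points span a special direction, and there are no ties for the closest vertex in a cone.

Degrees and $t$-paths refer to the undirected graph. For the analysis, we also direct each edge from its later endpoint to its earlier one. The \emph{depth} of the graph is the largest number of edges on a directed path.

We start with two known facts. The first is the inequality behind the bound of Ruppert and Seidel~\cite{RS91} and the second is the path construction of Bose~\etal~\cite{BGM04}. We include their short proofs.

\begin{lemma}
  \label{lem:Step}
  Let $v$ and $w$ lie in the same cone of $u$, with $v$ at least as close to $u$ as $w$ in either of the two measures. Then $|vw| \leq |uw| - |uv|/t_m$.
\end{lemma}
\begin{proof}
  Let $v'$ be the point of the segment $uw$ that is exactly as close to $u$ as $v$ is. Since $|vw| \leq |vv'| + |uw| - |uv'|$, it suffices to show that $|uv'| - |vv'| \geq (1 - 2\sin(\theta/2)) \cdot |uv|$. For Euclidean distance, this follows from $|uv'| = |uv|$ and $|vv'| \leq 2 \sin(\theta/2) \cdot |uv|$.

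  For projections, let $\alpha, \beta \in [-\theta/2, \theta/2]$ be the signed angles that $uv$ and $uv'$ make with the bisector. By symmetry, assume $\alpha \leq \beta$. Then
  \[ \frac{|uv'| - |vv'|}{|uv|} = (\sec\beta - \tan\beta) \cos\alpha + \sin\alpha. \]
  The right-hand side is decreasing in $\beta$. For $\beta = \theta/2$ it is increasing in $\alpha$, as the factor in parentheses then lies in $(0,1)$ and $|\alpha| < \pi/4$. Its value at $\beta = \theta/2$ and $\alpha = -\theta/2$ is $1 - 2\sin(\theta/2)$.
\end{proof}

\begin{lemma}
  \label{lem:Depth}
  The $t_m$-diameter of an ordered cone graph is at most twice its depth.
\end{lemma}
\begin{proof}
  We show that any vertices $u$ and $w$ have directed paths to a common vertex, of total length at most $t_m \cdot |uw|$. We use induction on the sum of their positions in the ordering. The claim is trivial if $u = w$. Otherwise, let $u$ be the later vertex. It has an edge to an earlier vertex $v$ in the cone that contains $w$. We apply induction to $v$ and $w$ and prepend the edge $uv$. By Lemma~\ref{lem:Step}, the total length is at most $|uv| + t_m \cdot |vw| \leq t_m \cdot |uw|$.
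\end{proof}

\section{The Upper Bound}
\label{sec:Upper}
In this section, we construct orderings that trade degree for depth. We interleave two rules. Removing a vertex of maximum in-degree is the greedy rule of Bose~\etal~\cite{BGM04}, and its analysis is that of the cup game of Dietz and Sleator~\cite{DS87}. Removing independent sets in rounds goes back to Kirkpatrick~\cite{K83}.

\begin{theorem}
  \label{theo:Upper}
  For every integer $\tau \geq 1$, every set of $n$ points has an ordering whose ordered cone graph has maximum degree at most $\tau + m(2 + \ln n)$ and depth at most $mn/\tau + (m+1) \ln n$.
\end{theorem}
\begin{proof}
  We remove the vertices one at a time and take the reverse of the removal order as our ordering. When a vertex is removed, its outgoing edges go to the closest remaining vertex in each of its cones. We \emph{mark} these at most $m$ vertices. The \emph{load} of a vertex is the number of edges it has received so far. Initially, no vertex is marked. While vertices remain, we apply the first of the following rules that is applicable.
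  \begin{enumerate}
    \item If some remaining vertex has load at least $\tau$, remove a vertex of maximum load. We call this removal \emph{forced}.
    \item If some remaining vertex is unmarked, remove it. We call this removal \emph{free}.
    \item Erase all marks and start a new \emph{round}.
  \end{enumerate}

  \textbf{Degree:} The first removal is free, and after any free removal all remaining vertices have load at most $\tau$. Suppose that after some removal a remaining vertex $q$ has load $\mu_0 > \tau$. Let $p_1, \dots, p_s$ be the vertices removed since the last free removal, with $p_1$ the most recent one. Let $Q_j = \{q, p_1, \dots, p_j\}$, and for $j \geq 1$ let $\mu_j$ be the average load of $Q_j$ just before $p_j$ is removed.

  Just after $p_j$ is removed, the $j$ vertices of $Q_{j-1}$ have average load $\mu_{j-1}$. This removal creates at most $m$ edges, so just before it their average load is at least $\mu_{j-1} - m/j$. Since $p_j$ has maximum load at that moment, $\mu_j \geq \mu_{j-1} - m/j$. As $\mu_s \leq \tau$, we get
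  \[ \mu_0 \leq \tau + m \sum_{j=1}^{s} \frac{1}{j} \leq \tau + m(1 + \ln n). \]
  Adding the at most $m$ outgoing edges of $q$ gives the degree bound.

  \textbf{Depth:} Suppose a round starts with $a$ vertices and ends with $b$ vertices. All $b$ vertices are marked, so $b \leq m(a-b)$, and hence $b \leq a \cdot (1 - 1/(m+1))$. It follows that at most $(m+1)\ln n$ rounds follow the first one. Furthermore, there are at most $mn/\tau$ forced removals, since the graph has at most $mn$ edges.

  Consider an edge directed from $p$ to $q$. Vertex $q$ is marked from the removal of $p$ until that round ends. Hence, either $q$ is removed in a later round than $p$, or its removal is forced. A directed path has at most $(m+1)\ln n$ edges of the first kind and at most $mn/\tau$ edges of the second kind.
\end{proof}

Taking $\tau = \lfloor \Delta/2 \rfloor \geq \Delta/3$ and applying Lemma~\ref{lem:Depth} gives the following.

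\begin{corollary}
  \label{cor:Upper}
  For every integer $\Delta \geq 2m(2 + \ln n)$, every set of $n$ points has an ordering whose ordered cone graph has maximum degree at most $\Delta$ and $t_m$-diameter at most $6mn/\Delta + 2(m+1)\ln n$.
\end{corollary}

\section{The Lower Bound}
Next, we show that the term $n/\Delta$ cannot be avoided. The point set consists of two short rows that are far apart. All points of one row agree on which point of the other row is closest. To keep the degree low, this closest point has to be replaced often, and no edge within its row can pass over any of the replacements.

\begin{lemma}
  \label{lem:Lower}
  For every $m \geq 7$, $t \geq 1$, and $n \geq 2$, there is a set of $n$ points with the following property. For every ordering, if the ordered cone graph has maximum degree at most $\Delta$, then its $t$-diameter is at least $\lfloor n/2 \rfloor / \Delta - 1$.
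\end{lemma}
\begin{proof}
  We choose unit vectors $\mathbf{d}$ and $\mathbf{e}$, neither of them special, such that the angle $\varphi$ between them satisfies $\theta < \varphi < \pi/2 - \theta/2$. This is possible since $\theta < \pi/3$ and only finitely many directions are special. For $L \geq t$, we define the rows $A$ and $B$ by
  \[ a_i = -\frac{i}{n}\,\mathbf{e} \quad (1 \leq i \leq \lfloor n/2 \rfloor), \qquad b_j = L\,\mathbf{d} + \frac{j}{n}\,\mathbf{e} \quad (1 \leq j \leq \lceil n/2 \rceil). \]
  Let $C$ and $C'$ be the cones that contain the directions $\mathbf{d}$ and $-\mathbf{d}$. We have $b_j - a_i = L\,\mathbf{d} + \frac{i+j}{n}\,\mathbf{e}$ and $i + j \leq n$. We take $L$ so large that none of these vectors is special, all of them lie in $C$, and all of their negatives lie in $C'$. The point set has three properties.
  \begin{itemize}
    \item[(a)] The points in cone $C$ of any $a_i$ are exactly those of $B$, and the points in cone $C'$ of any $b_j$ are exactly those of $A$. Indeed, $\pm\mathbf{e}$ make an angle larger than $\theta$ with $\pm\mathbf{d}$, so they lie in neither $C$ nor $C'$.
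    \item[(b)] In these cones, a point with a smaller index is strictly closer to the apex. For Euclidean distance, this holds since $\mathbf{d} \cdot \mathbf{e} > 0$. For projections, it holds since $\mathbf{e}$ makes an angle of at most $\varphi + \theta/2 < \pi/2$ with the bisector of $C$, as does $-\mathbf{e}$ with the bisector of $C'$.
    \item[(c)] Points of the same row are at distance less than $1$, and points of different rows are at distance more than $L$.
  \end{itemize}

  Now fix any ordering of maximum degree at most $\Delta$. The three properties are symmetric in the rows and each row has at least $\lfloor n/2 \rfloor$ points, so we may assume that the first vertex belongs to $B$. We call $b_r$ a \emph{record} if it is inserted before all $b_i$ with $i < r$. Let $s$ be the number of records.

  When a vertex of $A$ is inserted, its cone $C$ already contains a vertex. By (a) and (b), it adds an edge to the vertex of smallest index among those of $B$ inserted so far. That vertex is a record. Hence $s \cdot \Delta \geq \lfloor n/2 \rfloor$.

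  We claim that if $b_r$ is a record and $i < r < j$, then $b_i b_j$ is not an edge. Such an edge would be added by the later of its two endpoints. At that time $b_r$ is present, since it precedes $b_i$. As $b_r$ lies in the interior of the segment $b_i b_j$, it is in the same cone as the other endpoint and strictly closer. This proves the claim.

  If $s = 1$, there is nothing left to prove. Otherwise, consider a $t$-path between the records of smallest and largest index. By (c), its length is less than $t \leq L$, so it does not visit $A$. By the claim, it visits every record. Thus it has at least $s - 1 \geq \lfloor n/2 \rfloor/\Delta - 1$ edges.
\end{proof}

We note that $L$ depends only on $m$ and $t$, so the ratio of the largest to the smallest distance in this point set is only $O(n)$. Together with Corollary~\ref{cor:Upper}, the lemma determines the trade-off.

\begin{theorem}
  \label{theo:Tight}
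  Fix $m \geq 7$ and $t \geq t_m$, and let $\Delta$ be an integer with $2m(2+\ln n) \leq \Delta \leq n/\ln n$. In the worst case over sets of $n$ points, the smallest $t$-diameter of an ordered $\theta$-graph of maximum degree at most $\Delta$ is $\Theta(n/\Delta)$. The same holds for ordered Yao graphs.
\end{theorem}

In particular, the best bound that can be guaranteed for the degree and the spanner diameter simultaneously is $\Theta(\sqrt{n})$.

\section{Ordered Spanners of Constant Degree}
In this section, we show that both parameters can be made small if we change the connection rule, while every prefix still induces a spanner. The ordering has to remain our choice. If the origin is inserted first, followed by the points $((2t)^{-i}, 0)$ for $i = 1, 2, \dots$, then each new point must be joined to the origin for its prefix to be a $t$-spanner.

We first assign levels to the points, as in a deterministic skip list~\cite{MPS92} or a skip-list spanner~\cite{AMS94}, but for several linear orders at once. In an ordinary skip list, an element gets new neighbours on each of its levels. We prevent this by surrounding every element with elements of almost the same level. The proof that this is possible uses a geometric series, in the spirit of fractional cascading~\cite{CG86}. For a function $\ell \colon S \to \{0, 1, 2, \dots\}$, we call $\ell(v)$ the \emph{level} of $v$ and we write $R_j = \{v \in S : \ell(v) \geq j\}$.

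\begin{lemma}
  \label{lem:Levels}
  Let $k \geq 1$ linear orders on a set $S$ of size $n$ be given, and let $c = 8k(2k+1)$. There is an assignment of levels, each at most $\log_2(2n)$, such that the following hold in each of the orders.
  \begin{itemize}
    \item[(i)] The levels of two consecutive elements of $S$ differ by at most $1$.
    \item[(ii)] For every $j$, any $2c+1$ consecutive elements of $R_j$ include an element of $R_{j+1}$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Let $\Gamma$ be the graph on $S$ that joins two elements if they are consecutive in some order. It has maximum degree at most $2k$, so a ball of radius $r$ in $\Gamma$ has at most $\gamma^r$ elements, where $\gamma = 2k+1$. Let $\lambda = 2\gamma$, so that $c = 4 \lambda k$.

  We start with all levels equal to $0$. As long as (ii) fails for some order $\sigma$ and some $j$, we perform a \emph{step of type $(\sigma, j)$}. We take a block of $2c+1$ elements of level exactly $j$ that are consecutive in $R_j$ under $\sigma$. We call its middle element $z$ the \emph{centre} of the step, and for all $v \in S$ we set
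  \[ \ell(v) \leftarrow \max\{\ell(v),\ j + 1 - \dist_\Gamma(z, v)\}. \]
  Both arguments of the maximum change by at most $1$ along an edge of $\Gamma$, so (i) is preserved. Levels never decrease, and the level of $z$ increases. We show that after any finite number of steps,
  \[ W = \sum_{j \geq 0} \lambda^j \, |R_j| \leq 2n. \]

  Consider the centres of two steps of the same type $(\sigma, j)$. At the time of the later step, the earlier centre belongs to $R_{j+1}$, so it lies before or after the entire block. Hence at least $c$ elements of $R_j$ lie strictly between the two centres in $\sigma$. Every centre is also preceded by at least $c$ elements of $R_j$. Since $R_j$ only grows, there have been at most $|R_j|/c$ steps of type $(\sigma, j)$. Summing over the orders, the number $N_j$ of steps with second component $j$ satisfies $N_j \leq k\,|R_j|/c$.

  A step of type $(\sigma, j)$ adds elements to $R_s$ only if $1 \leq s \leq j+1$, and then it adds at most $\gamma^{j+1-s}$ of them. Therefore
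  \[ W \leq n + \sum_{j \geq 0} N_j \sum_{s=1}^{j+1} \lambda^s \gamma^{j+1-s} \leq n + \sum_{j \geq 0} 2 \lambda^{j+1} N_j \leq n + \frac{2 \lambda k}{c}\, W = n + \frac{W}{2}. \]
  As $W$ is finite, this gives $W \leq 2n$.

  Every step increases the integer $W$, so the process ends, and at that point (ii) holds. Finally, if $R_j$ is not empty, then $\lambda^j \leq 2n$.
\end{proof}

Given these levels, we define the \emph{level graph} on $S$. Two elements $u$ and $v$ are adjacent if, in at least one of the $k$ orders, every element strictly between them has level at most $\min\{\ell(u), \ell(v)\}$.

\begin{lemma}
  \label{lem:Degree}
  The level graph has maximum degree at most $k(8c+6) = O(k^3)$.
\end{lemma}
\begin{proof}
  Fix $v$, one order, and one side of $v$ in that order. Let $v'$ be the element next to $v$ on that side. Let $u \neq v'$ be a neighbour of $v$ that arises from this order and side, and let $j = \min\{\ell(u), \ell(v)\}$. Since $v'$ lies between $u$ and $v$, property (i) gives $j \geq \ell(v') \geq \ell(v) - 1$. Thus there are only two possible values of $j$.

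  For each value, $u$ belongs to $R_j$ and no element of $R_{j+1}$ lies strictly between $u$ and $v$. By (ii), this leaves at most $2c+1$ choices for $u$. Including $v'$, each of the $2k$ choices of order and side contributes at most $4c+3$ neighbours.
\end{proof}

We now choose the orders. They are a simple version of the locality-sensitive orderings of Chan~\etal~\cite{CHJ20}, based on the shifted grids of Chan~\cite{C98}. Let $0 < \varepsilon \leq 1$ and $g = \lceil \log_2(81/\varepsilon) \rceil$, and scale $S$ so that all distances are less than $1/3$. For $a \in \{0,1,2\}$ and $i \geq 0$, let $\mathcal{G}_{a,i}$ be the grid of half-open squares of side $2^{-i}$ that has a corner at $(a/3, a/3)$.

For each $a$ and each residue $r$ modulo $g$, the squares of the grids $\mathcal{G}_{a,i}$ with $i \equiv r \pmod g$ form a hierarchy of \emph{cells}. A cell of $\mathcal{G}_{a,i}$ has $4^g$ \emph{children} in $\mathcal{G}_{a,i+g}$, which we number from $1$ to $4^g$. For each hierarchy and each ordered pair $(x,y)$ of distinct child numbers, we order $S$ by a depth-first traversal. It visits the largest cells in any order, and in every cell it visits child $x$ first, child $y$ second, and then the others. This gives
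\[ k = 3g \cdot 4^g (4^g - 1) = O(\varepsilon^{-4} \log(2/\varepsilon)) \]
orders. The points of a cell are consecutive in all orders of its hierarchy. Moreover, for any distinct children $X$ and $Y$ of a cell, there is an order in which the points of $X$ are immediately followed by those of $Y$.

\begin{lemma}
  \label{lem:Grid}
  Any two distinct points $p, q \in S$ lie in distinct children of some cell, and these children have Euclidean diameter at most $\varepsilon \cdot |pq|/9$.
\end{lemma}
\begin{proof}
  Choose $i \geq 0$ such that $2^{-i}/6 \leq |pq| < 2^{-i}/3$. The vertical lines of $\mathcal{G}_{a,i}$ have coordinates $(a 2^i + 3z) \cdot 2^{-i}/3$, for integers $z$. Since $3$ does not divide $2^i$, the three grids share no vertical line, and any two of their vertical lines are at least $2^{-i}/3$ apart. The same holds for horizontal lines. Hence the segment $pq$ meets lines of at most two of the grids, and it lies within one cell of the third. The children of that cell have diameter $\sqrt{2} \cdot 2^{-i-g} \leq 9 \cdot 2^{-g} |pq| \leq \varepsilon \cdot |pq|/9$. This is less than $|pq|$, so no child contains both points.
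\end{proof}

Let $G$ be the level graph of these $k$ orders. We insert the points by non-increasing level, breaking ties arbitrarily. Fix a prefix $V$ of this ordering and let $G[V]$ be the subgraph it induces. No point outside $V$ has a higher level than a point of $V$. Hence, to verify that two points of $V$ are adjacent, we only need to check the points of $V$ between them.

For a cell $Z$ that meets $V$, let $h(Z)$ be the maximum level in $V \cap Z$. A point of $V \cap Z$ of that level is a \emph{top} of $Z$. We use two kinds of edges.
\begin{itemize}
  \item[(E1)] Any two tops of the same cell are adjacent, since the points of the cell are consecutive in some order.
  \item[(E2)] Let $X$ and $Y$ be distinct children of a cell that both meet $V$, with $h(X) \leq h(Y)$. Then any top $x$ of $X$ has a neighbour $y \in V \cap Y$ with $\ell(y) \geq \ell(x)$, and this inequality is strict if $h(X) < h(Y)$.
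\end{itemize}
To see (E2), take an order in which $Y$ immediately follows $X$. If $h(X) < h(Y)$, let $y$ be the first point of $V \cap Y$ whose level exceeds $h(X)$. Otherwise, let $y$ be any top of $Y$. In both cases, all points of $V$ strictly between $x$ and $y$ have level at most $h(X) = \min\{\ell(x), \ell(y)\}$.

\begin{lemma}
  \label{lem:Climb}
  For every cell $Z$ and every $u \in V \cap Z$, there is a path in $G[V]$ from $u$ to a top of $Z$ that has length at most $2 \diam(Z)$ and along which the levels strictly increase.
\end{lemma}
\begin{proof}
  We use induction from small cells to large cells.

  \textbf{Base case:} Every sufficiently small cell contains at most one point of $V$, and then the path consisting of $u$ alone suffices.

  \textbf{Induction step:} Let $X$ be the child of $Z$ that contains $u$. By induction, we reach a top $x$ of $X$. If $h(X) = h(Z)$, we are done. Otherwise, let $Y$ be a child with $h(Y) = h(Z)$. By (E2), $x$ has a neighbour $y \in V \cap Y$ of larger level. By induction, we continue from $y$ to a top of $Y$, which is a top of $Z$. The total length is at most $2\diam(X) + \diam(Z) + 2\diam(Y)$. This is at most $2\diam(Z)$, since the children have diameter $2^{-g}\diam(Z) \leq \diam(Z)/4$.
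\end{proof}

\begin{theorem}
  \label{theo:Prefix}
  Let $0 < \varepsilon \leq 1$. Every set of $n$ points in the plane has an ordering and a graph of maximum degree $O(\varepsilon^{-12} \log^3(2/\varepsilon))$ such that every prefix of the ordering induces a $(1+\varepsilon)$-spanner whose $(1+\varepsilon)$-diameter is at most $2 \log_2 n + 4$.
\end{theorem}
\begin{proof}
  We use the graph $G$ and the ordering above. The degree bound follows from Lemma~\ref{lem:Degree}. Let $p$ and $q$ be distinct points of a prefix $V$. By Lemma~\ref{lem:Grid}, they lie in distinct children $X \ni p$ and $Y \ni q$ of a cell, of diameter $\delta \leq \varepsilon \cdot |pq|/9$. By symmetry, assume $h(X) \leq h(Y)$.

  Lemma~\ref{lem:Climb} takes us from $p$ to a top $x$ of $X$. We follow an edge $xy$ into $Y$ as in (E2), and apply Lemma~\ref{lem:Climb} again to go from $y$ to a top $y'$ of $Y$. A third application joins $q$ to a top $y''$ of $Y$. By (E1), $y'$ and $y''$ are equal or adjacent, so this connects $p$ and $q$ in $G[V]$.

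  Each of the three paths has length at most $2\delta$. Furthermore, $|xy| \leq |pq| + 2\delta$ and $|y'y''| \leq \delta$. The total length is thus at most $|pq| + 9\delta \leq (1+\varepsilon) \cdot |pq|$.

  Let $H \leq \log_2(2n)$ be the maximum level. From $p$ to $y'$ the level never decreases, and it increases along every edge except possibly $xy$. This part has at most $H+1$ edges. The path from $q$ to $y''$ has at most $H$ edges. Including $y'y''$, we use at most $2H + 2 \leq 2\log_2 n + 4$ edges.
\end{proof}

\section{Conclusion}
We have shown that the choice of ordering cannot give ordered $\theta$-graphs or ordered Yao graphs both small degree and small spanner diameter. With degree at most $\Delta$, the best worst-case spanner diameter is $\Theta(n/\Delta)$, from logarithmic $\Delta$ up to $n/\ln n$. On the other hand, a spanner of constant degree and logarithmic spanner diameter can be built one point at a time, with no edge deleted and with these guarantees holding after every insertion.

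We have not settled whether every point set has an ordered $\theta$-graph, or an ordered Yao graph, whose maximum degree depends only on $m$~\cite{ADSSZ25,BGM04}. Lemma~\ref{lem:Lower} shows that such an ordering would have linear spanner diameter on some point sets.

Two smaller questions also remain. Our upper and lower bounds differ by a factor of order $m$, and we do not know which of them has the right dependence on the number of cones. We also made no attempt to optimize the dependence on $\varepsilon$ in Theorem~\ref{theo:Prefix}, and it would be interesting to know whether degree $O(1/\varepsilon)$ can be achieved.

\begin{thebibliography}{99}

\bibitem{ADSSZ25}
P.~\'Agoston, A.~Dumitrescu, A.~Sagdeev, K.~Singh, and J.~Zeng.
Ordered Yao graphs: maximum degree, edge density, and clique numbers.
arXiv:2504.13819, 2025.

\bibitem{ADMSS95}
S.~Arya, G.~Das, D.~M. Mount, J.~S. Salowe, and M.~Smid.
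Euclidean spanners: short, thin, and lanky.
In \emph{Proc. STOC}, 1995.

\bibitem{AMS94}
S.~Arya, D.~M. Mount, and M.~Smid.
Randomized and deterministic algorithms for geometric spanners of small diameter.
In \emph{Proc. FOCS}, 1994.

\bibitem{BGM04}
P.~Bose, J.~Gudmundsson, and P.~Morin.
Ordered theta graphs.
\emph{Computational Geometry}, 28(1):11--18, 2004.

\bibitem{C98}
T.~M. Chan.
Approximate nearest neighbor queries revisited.
\emph{Discrete \& Computational Geometry}, 20(3):359--373, 1998.

\bibitem{CHJ20}
T.~M. Chan, S.~Har-Peled, and M.~Jones.
On locality-sensitive orderings and their applications.
\emph{SIAM Journal on Computing}, 49(3):583--600, 2020.

\bibitem{CG86}
B.~Chazelle and L.~J. Guibas.
Fractional cascading: I. A data structuring technique.
\emph{Algorithmica}, 1:133--162, 1986.

\bibitem{C87}
K.~L. Clarkson.
Approximation algorithms for shortest path motion planning.
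In \emph{Proc. STOC}, 1987.

\bibitem{DS87}
P.~F. Dietz and D.~D. Sleator.
Two algorithms for maintaining order in a list.
In \emph{Proc. STOC}, 1987.

\bibitem{ES15}
M.~Elkin and S.~Solomon.
Optimal Euclidean spanners: really short, thin, and lanky.
\emph{Journal of the ACM}, 62(5), 2015.

\bibitem{K88}
J.~M. Keil.
Approximating the complete Euclidean graph.
In \emph{Proc. SWAT}, 1988.

\bibitem{K83}
D.~Kirkpatrick.
Optimal search in planar subdivisions.
\emph{SIAM Journal on Computing}, 12(1):28--35, 1983.

\bibitem{MPS92}
J.~I. Munro, T.~Papadakis, and R.~Sedgewick.
Deterministic skip lists.
In \emph{Proc. SODA}, 1992.

\bibitem{RS25}
A.~van Renssen and S.~Sakaguchi.
Local routing on ordered $\Theta$-graphs.
In \emph{Proc. ISAAC}, 2025. arXiv:2506.16021.

\bibitem{RS91}
J.~Ruppert and R.~Seidel.
Approximating the $d$-dimensional complete Euclidean graph.
In \emph{Proc. CCCG}, 1991.

\bibitem{Y82}
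A.~C. Yao.
On constructing minimum spanning trees in $k$-dimensional spaces and related problems.
\emph{SIAM Journal on Computing}, 11(4):721--736, 1982.

\end{thebibliography}

\end{document}
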